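# A short proof of the Bahri–Bendersky theorem on the $KO$-theory of toric manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Bahri and Bendersky says that the Adams spectral sequence for the connective real $K$-theory of a toric manifold $M$ collapses. We give a short proof that uses nothing about $M$ except its cohomology ring. A telescoping identity among line bundles lifts every $Sq^2$-cycle to $ko^*(M)$, and the lifts split $ko\wedge M_+$ into suspensions of $ko$ and $ku$.

## 1. Introduction

Let $M=M^{2n}(\lambda)$ be a toric (that is, quasitoric) manifold over a simple polytope $P$ with $m$ facets. Davis and Januszkiewicz [DJ, §§3–4] proved that $H^*(M;\mathbb Z)$ is torsion-free and that

$$H^*(M;\mathbb Z)=\mathbb Z[v_1,\dots,v_m]\big/\big(I+(\theta_1,\dots,\theta_n)\big),\qquad |v_i|=2. \tag{1}$$

Here $I$ is the Stanley–Reisner ideal of $P$, which is generated by monomials, and $\theta_j=\sum_i\lambda_{ji}v_i$. They also proved that $\mathbb Z[v]/I$, the equivariant cohomology of $M$, is free over $H^*(BT^n)=\mathbb Z[\theta_1,\dots,\theta_n]$. So $X=M$ satisfies the following hypothesis.

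> **(H)** $X$ is a finite complex whose integral cohomology is torsion-free and has the form (1), where $I$ is a monomial ideal and the $\theta_j$ are linear forms that give a regular sequence in $R=\mathbb F_2[v]/I$.

**Theorem.** *Let $X$ satisfy* (H)*; for example, let $X$ be any toric manifold.*

**(a)** *The mod 2 Adams spectral sequence for $ko_*(X)$ collapses at $E_2$.*

**(b)** *Let $\nu_k$ be the rank of $Sq^2$ on $H^{2k}(X;\mathbb F_2)$, and let $\mu_k=\dim H^{2k}(X;\mathbb F_2)-\nu_k-\nu_{k-1}$. There is an equivalence of $ko$-modules*
$$ko\wedge X_+\simeq\bigvee_k\Big((\Sigma^{2k}ko)^{\vee\mu_k}\vee(\Sigma^{2k}ku)^{\vee\nu_k}\Big).$$
*Consequently $ko_*(X)$, $KO_*(X)$ and $KO^*(X)$ are determined, as modules over the coefficient rings, by the ring $H^*(X;\mathbb F_2)$. For a toric manifold over $P$ they depend only on $\lambda$ mod 2.*

### Previous work

For toric manifolds, part (a) and the consequence in (b) are Theorem 1 and Corollary 2 of Bahri and Bendersky [BB]. They compute the $E_2$-term, classify the possible differentials, and move a minimal nonzero differential to the submanifold over a face of $P$. They exclude it there using the Wu formula, the $ko$-orientation of spin manifolds and Poincaré duality. They then solve the extension problems and reach $KO^*$ through Anderson's universal coefficient theorem.

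I know of no other proof for all toric manifolds. Cai, Choi and Park [CCP] take the theorem as input and express the $KO$-groups through full subcomplexes. Civan and Ray [CR] and Astey et al. [A+] compute $KO$-rings for special families. In a related direction, Liu and Peng [LP] obtain Milnor–Witt motivic decompositions of smooth toric varieties with pure shellable fans.

### What is new

The new ingredients are Lemmas 1 and 2, two elementary calculations. Together they produce an explicit virtual sum of line bundles for each $Sq^2$-cycle, and the rest of the proof is formal.

The proof needs no analysis of differentials or extensions, no submanifolds, no Wu formula, no spin orientation, no Poincaré duality and no Anderson duality. It also avoids the reduction to faces in [BB], which as written requires a further argument (see §5).

Because only (H) is used, the result is more general. It covers, for instance, all torus manifolds whose integral cohomology is generated in degree two, since these satisfy (H) by [MP]. These include all smooth complete toric varieties, projective or not.

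Some ideas are borrowed. Lemma 3 is a connective form of an observation of Bousfield [Bo, Lemma 4.7], which Zibrowius [Z] applied to flag varieties; we prove what we need. The mod 2 row space of $\lambda$, called $\Theta$ below, also indexes the formula of [CCP]. Formal square roots of line bundles are used in [A+] to verify relations in $KO^*(BT^m)$.

## 2. Standard facts

We use three classical facts about $K$-theory. Let $X$ be a finite complex whose integral cohomology is torsion-free and concentrated in even degrees. Write $\beta\in\pi_2ku$ for the Bott element, $c$ for complexification, $r$ for realification, and a bar for complex conjugation. Write $\rho$ for the canonical maps from $ko$ and $ku$ to $H\mathbb Z$.

**(F1)** (See [AH, §2].) The Atiyah–Hirzebruch spectral sequences for $ku^*(X)$ and $K^*(X)$ collapse for degree reasons. Hence $ku^{\rm odd}(X)=0$, the map $ku^*(X)\to K^*(X)$ is injective, and $\rho:ku^*(X)\to H^*(X;\mathbb Z)$ is onto.

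The Chern character is injective, and we use it to regard $K(X)$ as a subring of $H^*(X;\mathbb Q)$. Conjugation acts by $(-1)^j$ in degree $2j$. If $\xi\in K(X)$ vanishes in degrees below $2k$, then $\xi=\beta^ku$ for a unique $u\in ku^{2k}(X)$, and $\rho(u)$ is the degree $2k$ component of $\xi$.

**(F2)** (Bott, Wood; see [BG], [Br].) The equivalence of $ko$-modules $ku\simeq ko\wedge C\eta$ gives an exact sequence of $ko^*(X)$-modules
$$ko^{d+1}(X)\xrightarrow{\ \eta\ }ko^d(X)\xrightarrow{\ c\ }ku^d(X)\xrightarrow{\ \partial\ }ko^{d+2}(X).$$
Here $\partial(\beta u)=r(u)$, and in periodic $K$-theory $\partial$ becomes $r\beta^{-1}$. Also $cr(u)=u+\bar u$, $\bar\beta=-\beta$ and $r(\beta)=\eta^2$.

**(F3)** (See [Ad, III.16], [Ra, §3.1].) Let $\mathcal A$ be the mod 2 Steenrod algebra and $\mathcal A(1)$ the subalgebra generated by $Sq^1$ and $Sq^2$. Then
$$H^*(ko;\mathbb F_2)=\mathcal A/\mathcal A(Sq^1,Sq^2),\qquad H^*(ku;\mathbb F_2)=\mathcal A/\mathcal A(Sq^1,Sq^3).$$
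The map $a\otimes x\mapsto a(1\times x)$ is an isomorphism
$$\mathcal A\otimes_{\mathcal A(1)}H^*(X;\mathbb F_2)\cong H^*(ko\wedge X_+;\mathbb F_2).$$
The Adams spectral sequences for $\pi_*ko$ and $\pi_*ku$ collapse at $E_2$.

## 3. Proof of the collapse

Assume (H). We show in three steps that every class killed by $Sq^2$ lifts to $ko^*(X)$.

### Step 1. Removing the linear relations

Let $D$ be the derivation of $\mathbb F_2[v]$ with $Dv_i=v_i^2$. For a linear form $\ell=\sum\ell_iv_i$, put $D_\ell f=Df+\ell f$. On a monomial $v^a=v_1^{a_1}\cdots v_m^{a_m}$ this gives

$$D_\ell\,v^a=\sum_{i\,:\ a_i+\ell_i\text{ odd}}v^{a+e_i}, \tag{2}$$

where $e_i$ is the $i$th unit vector. In characteristic 2, $D^2$ is a derivation. It kills each $v_i$, so $D^2=0$. Also $D\ell=\ell^2$ for every linear form $\ell$. It follows that, for linear forms $\ell$ and $\theta$,

$$D_\ell^2=0,\qquad D_\ell(\theta f)=\theta\,D_{\ell+\theta}f. \tag{3}$$

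By (2) and (3), $D_\ell$ acts on each ring $R_j=R/(\theta_1,\dots,\theta_j)$. On $R_n=H^*(X;\mathbb F_2)$ we have $D_0=Sq^2$, by the Cartan formula and the vanishing of $Sq^1$.

Let $\Theta\subset\mathbb F_2[v]$ be the $\mathbb F_2$-span of $\theta_1,\dots,\theta_n$. Call a homogeneous element $z\in R_j$ a *twisted cycle* if $D_\ell z=0$ for some $\ell\in\Theta$.

**Lemma 1.** *Every $x\in H^{2k}(X;\mathbb F_2)$ with $Sq^2x=0$ is a sum of images of twisted cycles of $R$ of degree $2k$.*

*Proof.* The class $x$ is a twisted cycle of $R_n$. So it suffices to write each twisted cycle of $R_j$ as a sum of images of twisted cycles of $R_{j-1}$.

Lift the given cycle to a homogeneous $z\in R_{j-1}$, and put $\theta=\theta_j$. Then $D_\ell z=\theta w$ for some $\ell\in\Theta$ and some $w$ of the same degree as $z$. By (3), $\theta D_{\ell+\theta}w=D_\ell^2z=0$. Since $\theta$ is not a zero divisor in $R_{j-1}$, we get $D_{\ell+\theta}w=0$. This says that $D_\ell w=\theta w=D_\ell z$. Thus $w$ and $z+w$ are twisted cycles, and their sum is $z$. ∎

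### Step 2. Lifting to complex $K$-theory

**Lemma 2.** *Let $z=\sum_{a\in S}v^a$ be a twisted cycle of $R$ of degree $2k$. There is a class $\xi\in K(X)$ with $\bar\xi=(-1)^k\xi$ and*
$$\xi=\sum_{a\in S}v^a+(\text{terms of higher degree}).$$

*Proof.* Choose $\ell\in\Theta$ with $D_\ell z=0$. In $H^*(X;\mathbb Q)$ put
$$t_i=\exp(v_i/2),\qquad s_i=t_i-t_i^{-1},$$
so that $\bar t_i=t_i^{-1}$ and $\bar s_i=-s_i$. For a set of indices $J=\{j_1<\dots<j_q\}$, form the alternating product
$$T_J=t_{j_1}\,t_{j_2}^{-1}\,t_{j_3}\,t_{j_4}^{-1}\cdots,\qquad T_\emptyset=1.$$
Call its factors $g_1,\dots,g_q$. Deleting an element of $J$ inverts all the later factors, so telescoping gives

$$T_J-T_J^{-1}=\sum_{p=1}^q g_1\cdots g_{p-1}\,(g_p-g_p^{-1})\,g_{p+1}^{-1}\cdots g_q^{-1}=\sum_{j\in J}\pm\, s_j\,T_{J\setminus\{j\}}. \tag{4}$$

For an exponent vector $a$, let $J(a)=\{i: a_i+\ell_i\text{ odd}\}$ and define
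$$E(a)=s_1^{a_1}\cdots s_m^{a_m}\,T_{J(a)}.$$
These elements have three properties.

1. *$E(a)$ lies in $K(X)$.* It is an integer combination of Laurent monomials $t^b$ with $b_i\equiv\ell_i\pmod 2$ for all $i$. Since $\ell$ vanishes in $H^2(X;\mathbb F_2)$, we have $\sum b_iv_i=2c_1(L)$ for some line bundle $L$. Then $t^b$ is the Chern character of $L$.

2. *$E(a)=v^a\cdot(1+\text{terms of positive degree})$.* This is clear from the power series. In particular, $E(a)=0$ if $v^a\in I$.

3. *If $v^a$ has degree $2k$, then*
$$E(a)-(-1)^k\,\overline{E(a)}=\sum_{j\in J(a)}\pm E(a+e_j). \tag{5}$$
To see this, multiply (4) by $s_1^{a_1}\cdots s_m^{a_m}$ and note that $J(a+e_j)=J(a)\setminus\{j\}$ for $j\in J(a)$.

Put $E=\sum_{a\in S}E(a)$. Comparing (5) with (2) gives
$$E-(-1)^k\bar E=\sum_b n_bE(b),$$
where the integer $n_b$ reduces mod 2 to the coefficient of $v^b$ in the polynomial $\sum_{a\in S}D_\ell v^a$. This polynomial lies in the monomial ideal $I$. So for each $b$, either $n_b$ is even or $E(b)=0$. Therefore
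$$\xi=\tfrac12\big(E+(-1)^k\bar E\big)=E-\sum_b\tfrac{n_b}{2}E(b)$$
lies in $K(X)$. The first expression shows that $\bar\xi=(-1)^k\xi$. The second gives the leading term, since each $v^b$ has degree $2k+2$. ∎

### Step 3. Lifting to real $K$-theory

**Lemma 3.** *Suppose that $\xi\in K(X)$ vanishes in degrees below $2k$ and that $\bar\xi=(-1)^k\xi$. Then the degree $2k$ component of $\xi$ lies in $\rho(ko^{2k}(X))$.*

*Proof.* By (F1), $\xi=\beta^ku$ with $u\in ku^{2k}(X)$ and $\bar u=u$. In periodic $K$-theory,
$$c\,\partial u=cr(\beta^{-1}u)=\beta^{-1}(u-\bar u)=0,$$
so $c\,\partial u=0$ in $ku^*(X)$ as well. By (F2), $\partial u=\eta w'$ for some $w'\in ko^{2k+3}(X)$. Since $ku^{2k+3}(X)=0$, we also have $w'=\eta w$ for some $w\in ko^{2k+4}(X)$.

Now $\partial(\beta^2)=r(\beta)=\eta^2$, so
$$\partial u=\eta^2w=\partial(\beta^2c(w)).$$
Hence $u-\beta^2c(w)=c(\tilde x)$ for some $\tilde x\in ko^{2k}(X)$. As $\rho$ kills multiples of $\beta$, we get $\rho(\tilde x)=\rho(u)$. ∎

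### Proof of Theorem (a)

Since $Sq^2Sq^2=D^2=0$ on $H^*(X;\mathbb F_2)$, this vector space has a homogeneous basis

$$\{x_i\}\cup\{y_j,\ Sq^2y_j\}\qquad\text{with } Sq^2x_i=0. \tag{6}$$

By Lemmas 1–3, each $x_i$ lifts to some $\tilde x_i\in ko^*(X)$. By (F1), each $y_j$ lifts to some $\tilde y_j\in ku^*(X)$. Extend these classes $ko$-linearly to a map
$$f:\ ko\wedge X_+\longrightarrow W=\bigvee_i\Sigma^{|x_i|}ko\ \vee\ \bigvee_j\Sigma^{|y_j|}ku .$$

By (6), the $\mathcal A(1)$-module $H^*(X;\mathbb F_2)$ is the direct sum of the cyclic modules generated by the $x_i$ and the $y_j$. Their defining relations are
$$Sq^1x_i=Sq^2x_i=0,\qquad Sq^1y_j=Sq^3y_j=0.$$
By (F3), the $\mathcal A$-modules $H^*(ko\wedge X_+;\mathbb F_2)$ and $H^*(W;\mathbb F_2)$ both have this same presentation. The map $f^*$ sends the generators of the second to the generators $1\times x_i$ and $1\times y_j$ of the first. So $f^*$ is an isomorphism.

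Therefore $f$ induces an isomorphism of Adams spectral sequences from $E_2$ on. The spectral sequence of $W$ collapses by (F3), and hence so does that of $ko\wedge X_+$. ∎

## 4. Proof of Theorem (b)

In degree $2k$, the basis (6) has $\mu_k$ classes $x_i$ and $\nu_k$ classes $y_j$. So $f$ already gives the stated splitting at the prime 2. To obtain it integrally, we adjust the lifts.

Since $GL_N(\mathbb Z)\to GL_N(\mathbb F_2)$ is onto for all $N$, the basis (6) lifts to a homogeneous basis $\{\hat x_i\}\cup\{\hat y_j,\hat y_j'\}$ of $H^*(X;\mathbb Z)$. Recall that $\rho$ is onto on $ku^*(X)$, and note that $\rho r=2\rho$.

- Adding a suitable class $r(u)$ to $\tilde x_i$, we arrange that $\rho\tilde x_i=\hat x_i$.
- Choose $\tilde y_j$ with $\rho\tilde y_j=\hat y_j$. The map $\partial$ is the projection to the top cell of $C\eta$, and $Sq^2$ detects $\eta$. Hence $\rho\partial\tilde y_j$ reduces mod 2 to $Sq^2y_j$.
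- Adding $\beta u$ to $\tilde y_j$ fixes $\rho\tilde y_j$ and changes $\rho\partial\tilde y_j$ by $2\rho u$. So we can also arrange that $\rho\partial\tilde y_j=\hat y_j'$.

The pair $(\rho,\rho\partial)$ identifies $H\mathbb Z\wedge_{ko}ku=H\mathbb Z\wedge C\eta$ with $H\mathbb Z\vee\Sigma^2H\mathbb Z$. On homotopy groups, $H\mathbb Z\wedge_{ko}f$ is therefore the evaluation of $H_*(X;\mathbb Z)$ on our integral basis, which is an isomorphism.

So the cofibre $C$ of $f$ is a connective $ko$-module with $H\mathbb Z\wedge_{ko}C\simeq0$. A lowest nonzero homotopy group of $C$ would survive in $H\mathbb Z\wedge_{ko}C$. Hence $C\simeq0$, and $f$ is an equivalence.

Taking homotopy groups gives $ko_*(X)$, and applying $KO\wedge_{ko}-$ gives $KO_*(X)$. Taking $ko$-module maps into $KO$, and using that the dual of $C\eta$ is $\Sigma^{-2}C\eta$, gives an isomorphism of $KO^*(\mathrm{pt})$-modules
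$$KO^*(X)\cong\bigoplus_k\Big(KO^{*-2k}(\mathrm{pt})^{\oplus\mu_k}\oplus K^{*-2k-2}(\mathrm{pt})^{\oplus\nu_k}\Big).$$

Finally, $Sq^2$ is the unique derivation of $H^*(X;\mathbb F_2)$ that squares every class of degree two. So the graded ring $H^*(X;\mathbb F_2)$ determines $\mu_k$ and $\nu_k$. For a toric manifold, (1) shows that this ring depends only on $P$ and on $\lambda$ mod 2. ∎

## 5. A remark on the reduction to faces

This section is not needed for the proof. It explains why we did not try to shorten the original argument.

In §4 of the arXiv version of [BB], a class in $\operatorname{Ext}^{0,2q}_{\mathcal A(1)}(H^*M,\mathbb F_2)$ is written as a sum of fundamental classes $[M_F]$ of the submanifolds over $q$-dimensional faces. Naturality of the Adams spectral sequence is then applied to each term. However, $[M_F]$ defines an element of $\operatorname{Ext}^{0,2q}_{\mathcal A(1)}(H^*M_F,\mathbb F_2)$ only when $M_F$ is spin, and the spin faces need not suffice.

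For example, let $M$ be the blow-up of $(\mathbb{CP}^1)^3$ at $(0,0,0)$ and $(\infty,\infty,\infty)$. Its polytope is a cube with two opposite corners cut off, so the 2-faces are six pentagons and two triangles. The corresponding 4-manifolds have second Betti number 3 or 1. Their intersection forms are therefore odd, and $\operatorname{Ext}^{0,4}$ vanishes for each of them.

On the other hand, $M$ contains the spin submanifold $N=\mathbb{CP}^1\times\mathbb{CP}^1\times\{1\}$. Let $h_1,h_2\in H^2(M;\mathbb F_2)$ be the generators pulled back from the first two factors. Then $\langle h_1h_2,[N]\rangle=1$ and $Sq^2(h_1h_2)=0$. So $[N]$ is a nonzero class in $\operatorname{Ext}^{0,4}$ for $M$, dual to a trivial $\mathcal A(1)$-summand, and it does not come from the spectral sequences of the 2-faces. The proof in §3 never requires an individual face to be spin.
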